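\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pal}{\mathcal{P}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}

\title{The sharp bound for $B$-colorings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $\Delta\ge4$, how many colors a $B$-coloring of a planar graph of maximum
degree $\Delta$ can require. A $B$-coloring is a proper edge coloring in which all $4$-cycles are
rainbow. Gy\'arf\'as, Martin, Ruszink\'o and S\'ark\"ozy conjectured that $2\Delta$ colors suffice
for large $\Delta$. This was known for $\Delta\ge34$, and the best bound for all $\Delta$ was
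$2\Delta+4$. We show that $\max\{2\Delta,12\}$ colors always suffice. This number is needed for
each $\Delta\ge4$, so the exact threshold in the conjecture is six. The proof is by discharging
inside an innermost cycle of length at most four, and needs no computer.
\end{abstract}

\maketitle

\section{Introduction}

A set of edges is \emph{rainbow} if no two of them have the same color. A \emph{$B$-coloring} of a
graph is a proper edge coloring in which every $4$-cycle, induced or not, is rainbow. Let $q_B(G)$
be the smallest number of colors with which $G$ can be $B$-colored.

Gy\'arf\'as and S\'ark\"ozy \cite{GS} introduced these colorings in connection with the
$(7,4)$-conjecture of Brown, Erd\H{o}s and S\'os. For planar graphs of maximum degree $\Delta$,
Gy\'arf\'as, Martin, Ruszink\'o and S\'ark\"ozy \cite{GMRS} proved $q_B\le2\Delta+8$ and
conjectured that $q_B\le2\Delta$ once $\Delta$ exceeds some threshold. Kong, Wang and Zheng
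\cite{KWZ} confirmed this for $\Delta\ge38$, and they proved the bounds $2\Delta+6$ in general and
$12$ for $\Delta=4$. Vuolo \cite{Vuolo} and Jiang \cite{Jiang} obtained refinements in terms of
codegrees; Jiang's theorem on $K_{2,t}$-free graphs, with $t=\Delta+1$, lowers the threshold to
$34$. Martin, Ruszink\'o and S\'ark\"ozy \cite{MRS} proved the bound $\max\{2\Delta+4,22\}$. They
stated the goal as $\max\{2\Delta,c\}$ for a constant $c$, and noted that the octahedron needs
twelve colors. Most recently Hu, Kong and Xue \cite{HKX} proved $2\Delta+4$ for all $\Delta$. This
left the exact bound open for $5\le\Delta\le33$. We close the whole range. As usual, the theorem is
stated for a fixed bound on the degrees.

\begin{theorem}\label{thm:main}
Let $D\ge6$ be an integer. If $G$ is a finite simple planar graph and $\Delta(G)\le D$, then
$q_B(G)\le2D$.
\end{theorem}

\begin{corollary}\label{cor:exact}
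Every finite simple planar graph $G$ satisfies $q_B(G)\le\max\{2\Delta(G),12\}$. The largest value
of $q_B$ on planar graphs of maximum degree $\Delta$ is
\[
  \begin{cases}
    12, & \Delta\in\{4,5\},\\
    2\Delta, & \Delta\ge6.
  \end{cases}
\]
\end{corollary}

\begin{proof}
For the upper bound take $D=\max\{\Delta(G),6\}$. The lower bounds come from the known examples.
In $K_{2,\Delta}$ and in the octahedron, any two disjoint edges lie on a common $4$-cycle, so these
graphs need $2\Delta$ and $12$ colors. For $\Delta=5$ add a pendant edge to the octahedron.
\end{proof}

Thus six is the least threshold for which the conjecture of \cite{GMRS} holds, and $c=12$ is the
least constant in the formulation of \cite{MRS}.

\subsection*{Overview}

The plan comes from Verma's proof \cite{Verma} of Wang's conjecture on $D$-colorings, in which only
$4$-cycles with a chord must be rainbow. Verma confines the discharging to an innermost separating
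triangle, where conflicts between edges can be read off from the faces, and finishes by examining
the case of equality in Euler's formula. Hu, Kong and Wang \cite{HKW} had earlier used an innermost
triangle, together with uncoloring the link of a vertex, for $D$-colorings at maximum degree five.

For $B$-colorings the separating $4$-cycles must be controlled as well. They cannot all be avoided,
because one can surround any vertex of degree four. We therefore take an innermost \emph{induced}
cycle of length three or four that encloses \emph{at least two} vertices.

In Section~\ref{sec:min} we show that a smallest counterexample is $3$-connected with minimum
degree at least four, and we exclude two configurations of adjacent vertices of degree four. It
follows that a $4$-cycle inside the innermost cycle encloses at most one vertex, apart from one
exception at the boundary (Section~\ref{sec:disk}). Sections~\ref{sec:four} and~\ref{sec:five}
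reduce vertices of degrees four and five. In the tightest case, where $D=6$, we recolor an edge
outside the wheel being reduced. Two discharging rules finish the proof in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and plane graphs are drawn on the sphere. We write $N(v)$ and
$d(v)$ for the neighborhood and degree of $v$. A \emph{four-vertex} is a vertex of degree four, and
so on. The edges at $v$ are its \emph{spokes}, and $G[N(v)]$ is its \emph{link}. The
\emph{rotation} at $v$ is the cyclic order of its neighbors in the drawing. The palette is
$\Pal=\{1,\dots,2D\}$.

\subsection{Conflicts and partial colorings}

Opposite edges of a $4$-cycle are \emph{partners}. So the partners of $uv$ are the edges $st$ with
$s\in N(u)\setminus\{v\}$ and $t\in N(v)\setminus\{u\}$. Two edges \emph{conflict}, or \emph{see}
each other, if they share an end or are partners. An edge coloring is a $B$-coloring exactly when
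conflicting edges get different colors.

Given a partial coloring of $G$, the \emph{list} $L(e)$ of an uncolored edge $e$ consists of the
colors of $\Pal$ that appear on no edge seeing $e$ in $G$.

\begin{lemma}\label{lem:extend}
Take a $B$-coloring of $G-S$, where $S\subseteq V(G)$, and possibly uncolor some edges. If the
uncolored edges of $G$ can be colored from their lists so that conflicting ones differ, then $G$
has a $B$-coloring from $\Pal$.
\end{lemma}

\begin{proof}
Whether two edges conflict depends only on the subgraph induced by their ends. So two edges of
$G-S$ that conflict in $G$ already conflict in $G-S$. The lists take care of all conflicts between
old and new edges.
\end{proof}

We use this lemma without further mention.

\subsection{List-coloring tools}

\begin{lemma}[Hall \cite{Hall}]\label{lem:hall}
One can choose distinct colors from finite lists $L_1,\dots,L_n$ if and only if, for each $j$, any
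$j$ of the lists together contain at least $j$ colors. This is the case if the lists can be
numbered so that $|L_i|\ge i$ for all $i$.
\end{lemma}

\begin{lemma}\label{lem:wheel}
Let $J$ be a path or a cycle on five vertices, and let $W$ consist of $J$ and a vertex $v$ joined
to all vertices of $J$. Give each spoke $vu$ a list of at least $5+d_J(u)$ colors and each edge
$uu'$ of $J$ a list of at least $d_J(u)+d_J(u')-1$ colors. Then $W$ has a $B$-coloring from these
lists.
\end{lemma}

\begin{proof}
Two edges of $J$ conflict only if they meet. A spoke $vu$ sees the edges of $J$ that have an end at
$u$ or at a neighbor of $u$. We choose a proper coloring $\psi$ of $E(J)$ from the lists. The
\emph{residual list} of a spoke is its list minus the colors of the edges of $J$ that it sees. It
suffices to choose $\psi$ so that the five residual lists satisfy Hall's condition.

\emph{The path.} Let $J=u_1\cdots u_5$, with edges $a,b,c,d$ in this order, and let $A_i$ be the
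list of $vu_i$. The lists of $a,b,c,d$ have sizes at least $2,3,3,2$. Color $c,d,b,a$ in this
order, choosing $\psi(c)$ so that $A_2\setminus A_1\ne\{\psi(c)\}$. The residual lists have sizes
at least $4,4,3,4,4$, so Hall's condition fails only if they all lie in a set $X$ of four colors.
As $|A_1|\ge6$ and $|A_2|\ge7$, this would force
\[
  A_1=X\cup\{\psi(a),\psi(b)\},\qquad A_2=X\cup\{\psi(a),\psi(b),\psi(c)\},
\]
with all seven colors distinct. That contradicts the choice of $\psi(c)$.

\emph{The cycle.} Shrink the spoke lists $A_0,\dots,A_4$ to size seven. Number the edges of $J$ as
$\rho_0,\dots,\rho_4$ in cyclic order, so that the $i$-th spoke sees all of them except $\rho_i$.
Put $\psi_i=\psi(\rho_i)$. Each residual list has at least three colors, so Hall's condition can
fail in only two ways:
\begin{enumerate}[label=\textup{(\Roman*)}]
  \item four residual lists are equal to one set $X$ of size three;
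  \item the five residual lists contain at most four colors in all.
\end{enumerate}
Suppose (I) holds for the indices in a set $K$. Any two edges of $J$ are seen by a common spoke
with index in $K$, so $\psi_0,\dots,\psi_4$ are distinct and lie outside $X$. Hence
\begin{equation}\label{eq:typeI}
  A_i=Y\setminus\{\psi_i\}\quad(i\in K),\qquad\text{where }Y=X\cup\{\psi_0,\dots,\psi_4\}
  \text{ and }|Y|=8.
\end{equation}
For (II), call a color of $\bigcup_iA_i$ \emph{lost} if it lies in no residual list. A lost color
is either used twice by $\psi$, which happens for at most two colors, or is used only on some
$\rho_i$ and does not belong to $A_i$.

First let four of the lists, say $A_1,\dots,A_4$, have a union $U$ of size eight, and write
$A_i=U\setminus\{\omega_i\}$ for $1\le i\le4$. Color $\rho_1,\rho_2,\rho_3,\rho_4,\rho_0$ in this
order with $\psi_i\ne\omega_i$ for $1\le i\le4$; lists of size three allow this. If (I) held, then
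\eqref{eq:typeI} for two indices $i,j\in K\setminus\{0\}$ would give $Y=A_i\cup A_j=U$ and so
$\psi_i=\omega_i$. A lost color of $U$ is used twice or equals $\psi_0$, so at least five colors of
$U$ survive. Thus neither (I) nor (II) holds.

Now let no four lists have a union of size eight. By \eqref{eq:typeI}, (I) never holds. If the five
lists are equal, every $\psi$ loses at most two of their seven colors. Otherwise their union has at
least nine colors, since if it had eight, two different lists would already cover it. Choose a set
$U$ of nine of these colors with $A_0\subseteq U$, and choose $\psi$ with
$\psi_0\notin U\setminus A_0$. If five colors of $U$ were lost, then $\psi$ would use each of them
once and $\psi_0$ would lie in $U\setminus A_0$. So five colors of $U$ survive, and (II) does not
hold.
\end{proof}

\subsection{Planar facts}

We need Euler's formula, the Jordan curve theorem, and the absence of $K_5$ and $K_{3,3}$ minors in
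planar graphs. In particular, three vertices have at most two common neighbors. We also use that
the faces of a $2$-connected plane graph are bounded by cycles \cite[Chapter~4]{Diestel}. The
length of a face $f$ is denoted by $|f|$.

\section{The minimal counterexample}\label{sec:min}

Fix $D\ge6$ and suppose that Theorem~\ref{thm:main} fails. Until the end of its proof, $G$ is a
counterexample with as few vertices as possible, drawn on the sphere. All $B$-colorings use the
palette $\Pal$.

\subsection{Basic structure}

The first lemma is the gluing argument of \cite[Section~3]{Verma} and \cite[Lemma~13]{HKX}.

\begin{lemma}\label{lem:3conn}
$G$ is $3$-connected. Hence a side of a cycle contains no vertex if at most two vertices of the
cycle have a neighbor strictly on that side.
\end{lemma}

\begin{proof}
Clearly $G$ has at least four vertices. Suppose that $G=G_1\cup G_2$, where $G_1,G_2$ are proper
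induced subgraphs whose common vertex set $Z$ has size at most two. Color both by minimality. At
most $2D$ edges of $G$ meet $Z$. If $Z$ spans an edge, then in each $G_i$ its color occurs on no
other edge meeting $Z$. So we can permute the colors of $G_2$ to make the two colorings agree on
that edge, if it exists, and use disjoint sets of colors on the other edges meeting $Z$.

Let $e_1\in E(G_1)\setminus E(G_2)$ and $e_2\in E(G_2)\setminus E(G_1)$ conflict. If they share an
end, it lies in $Z$. If they are partners, their $4$-cycle has a vertex of $G_1-Z$ opposite a
vertex of $G_2-Z$, and its other two vertices lie in $Z$. In both cases $e_1$ and $e_2$ meet $Z$,
so their colors differ. This gives a $B$-coloring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:codeg}
Any two vertices of $G$ have at most $D-1$ common neighbors.
\end{lemma}

\begin{proof}
Suppose $N(a)=N(b)=\{z_1,\dots,z_D\}$, numbered in the rotation at $a$ with indices modulo $D$. The
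paths $az_ib$ cut the sphere into $D$ regions. None contains a neighbor of $a$ or $b$, so by
Lemma~\ref{lem:3conn} none contains a vertex. Every further edge therefore has the form
$z_iz_{i+1}$. Give the $2D$ edges at $a$ and $b$ distinct colors, and give $z_iz_{i+1}$ the color
of $az_{i+3}$. The edges $z_iz_{i+1}$ get distinct colors, and $z_iz_{i+1}$ can see $az_j$ only for
$j\in\{i-1,i,i+1,i+2\}$. As $D\ge5$, this is a $B$-coloring of $G$, a contradiction.
\end{proof}

\subsection{Vertices of degree three}

The count of commonly forbidden colors in the next proof is like the one used for five-vertices in
\cite[Lemma~12]{HKX}.

\begin{lemma}\label{lem:deg3a}
The neighbors of any three-vertex $v$ can be named $a,b,c$ so that:
\begin{enumerate}
  \item $d(a)=d(b)=D$ and $ab\notin E(G)$;
  \item some vertex $w\ne v$ is adjacent to $a$, $b$ and $c$;
  \item every vertex adjacent to exactly one of $a,b$ is a neighbor of $c$.
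\end{enumerate}
\end{lemma}

\begin{proof}
Let $N(v)=\{a,b,c\}$ and color $G-v$. For $s\ne v$ let $F(s)$ be the set of edges from $s$ to
$\{a,b,c\}$. The set of colored edges seeing $va$ is
\[
  E_a=\bigcup_{s\in N(a)\setminus\{v\}}F(s),
\]
and $E_b,E_c$ are defined likewise. At most one $s\ne v$ has $|F(s)|=3$. Hence
\begin{equation}\label{eq:Ea}
  |E_a|\le2(d(a)-1)+1\le2D-1,
\end{equation}
and the three lists are nonempty.

Let $j$ be the number of edges among $a,b,c$. Then $|E_a\cup E_b\cup E_c|\le3(D-1)-j$. An edge of
$E_a\cap E_b\cap E_c$ is one of these $j$ edges or lies in a set $F(s)$ of size three, so there are
at most $j+3$ such edges. A color missing from all three lists appears on an edge of the
intersection or on two edges of the union. So the number of these colors is at most
\[
  \tfrac12\bigl(3(D-1)-j+j+3\bigr)=\tfrac32D,
\]
and the lists together contain at least $D/2\ge3$ colors.

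The coloring does not extend, so by Lemma~\ref{lem:hall} two lists have size one, say those of $va$
and $vb$. Then equality holds in \eqref{eq:Ea} for both $a$ and $b$. It follows that $d(a)=d(b)=D$,
that (ii) holds, and that the sets $F(s)$ forming $E_a$ are disjoint and have size at least two;
the same is true for $E_b$. If $ab$ were an edge, then $|F(a)|,|F(b)|\ge2$ would make $abc$ a
triangle, and the sets $F(b),F(c)$ in $E_a$ would share $bc$. This proves (i). Finally, a vertex
$s$ as in (iii) has $|F(s)|\ge2$, so it is adjacent to $c$.
\end{proof}

\begin{lemma}\label{lem:deg3}
$G$ has minimum degree at least four.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:3conn} we need only exclude a three-vertex $v$. Take $a,b,c,w$ from
Lemma~\ref{lem:deg3a}. By (iii), $c$ is adjacent to both of $a,b$ or to neither; put $\eta=1$ or
$\eta=0$ accordingly. Let $k$ be the number of neighbors of $a$ that are not adjacent to $b$. By
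(i), $b$ also has $k$ neighbors not adjacent to $a$. Let $M$ be the set of common neighbors of
$a,b$ other than $v,w,c$. Counting the neighbors of $a$ and of $c$ gives
\[
  D=2+|M|+k+\eta,\qquad D\ge2+2k+2\eta .
\]
So $m:=|M|\ge(D-2)/2\ge2$.

The $K_{2,3}$ with parts $\{v,w\}$ and $\{a,b,c\}$ has three regions, and $M$ lies in the region
$\Sigma$ bounded by $avbw$. No vertex in $\Sigma$ is adjacent to $c$, so by (iii) every neighbor of
$a$ or $b$ in $\Sigma$ belongs to $M$. Put $z_0=v$ and $z_{m+1}=w$, and number $M$ as
$z_1,\dots,z_m$ so that the cycles $az_ibz_{i+1}$ bound the parts into which the paths $az_ib$ cut
$\Sigma$. By Lemma~\ref{lem:3conn} these parts contain no vertex. Hence
$N(z_i)\subseteq\{a,b,z_{i-1},z_{i+1}\}$ for $1\le i\le m$. As $z_1$ is not adjacent to $v$, we get
$N(z_1)=\{a,b,z_2\}$.

Apply Lemma~\ref{lem:deg3a} to $z_1$. Since $d(z_2)\le4<D$, the vertex $z_2$ takes the role of $c$.
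No neighbor of $z_2$ is adjacent to exactly one of $a,b$, so (iii) gives $N(a)=N(b)$. This
contradicts Lemma~\ref{lem:codeg}.
\end{proof}

\subsection{Adjacent vertices of degree four}

Following \cite{Verma}, we say that $a,b,c$ form an \emph{octahedral cap} on a triangle $xyz$ if
$N(a)=\{b,c,x,y\}$, $N(b)=\{a,c,y,z\}$ and $N(c)=\{a,b,x,z\}$.

\begin{lemma}\label{lem:cap}
$G$ has no octahedral cap.
\end{lemma}

\begin{proof}
Color $G-\{a,b,c\}$, and let $O=V(G)\setminus\{a,b,c,x,y,z\}$. We give the nine uncolored edges
distinct colors. The only colored edges seen by $ab$, $ac$ or $bc$ are those of $xyz$, so these
three lists have size at least $2D-3\ge9$.

A colored edge seeing $ax$ is an edge of $xyz$, or joins a vertex of $N(x)\cap O$ to $x$ or $y$. As
$|N(x)\cap O|\le D-4$, we have $|L(ax)|\ge2D-3-2(D-4)=5$. Equality requires that $x$ has $D-4$
neighbors in $O$, all adjacent to $y$. The other five edges from $\{a,b,c\}$ to $\{x,y,z\}$ are
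symmetric. If $|L(ax)|=|L(cx)|=5$, then two vertices of $O$ are adjacent to $x,y,z$, and
contracting $abc$ gives a $K_{3,3}$ minor. So the sorted list sizes are at least
$(5,5,5,5,5,6,9,9,9)$, and Lemma~\ref{lem:hall} applies.
\end{proof}

\begin{lemma}\label{lem:pair}
$G$ has no vertices $u,v$ with $N(u)=\{v,x,y,p\}$ and $N(v)=\{u,x,y,q\}$, where $xpyq$ is an
induced $4$-cycle.
\end{lemma}

\begin{proof}
The graph $G-\{u,v\}+pq$ is a simple minor of $G$ with maximum degree at most $D$, so it has a
$B$-coloring $\varphi$. Put $\gamma=\varphi(pq)$ and keep the colors of $G-\{u,v\}$. A colored edge
seeing $up$ has the end $p$, or is an edge $ts$ with $t\in\{x,y\}$ and $s\in N(p)$. In the second
case it is opposite $pq$ on the cycle $pqts$. So $\gamma\in L(up)$, and likewise $\gamma\in L(vq)$.

The edges $up$ and $vq$ do not conflict. The edge $uv$ sees only ten edges of $G$, so it can be
colored last. We call $ux,uy,vx,vy$ the \emph{side edges}.

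\emph{List sizes.} Let $O=V(G)\setminus\{u,v,x,y,p,q\}$, and let $h_{st}$ be the number of common
neighbors of $s$ and $t$ in $O$. Put $m=h_{xy}$; Lemma~\ref{lem:codeg} gives $m\le D-5$. The edge
$ux$ sees $d(x)-2$ colored edges at $x$ and $m+2+h_{xp}$ colored partners. The edge $up$ sees
$d(p)-1$ colored edges at $p$ and $h_{xp}+h_{yp}$ colored partners. Therefore
\begin{equation}\label{eq:pairlists}
  |L(ux)|\ge D-m-h_{xp},\qquad |L(vx)|\ge D-m-h_{xq},\qquad |L(up)|\ge D+1-h_{xp}-h_{yp},
\end{equation}
and symmetrically for $uy$, $vy$ and $vq$. Let $\varepsilon\le1$ be the number of vertices of $O$
adjacent to all of $x,y,p$. Let $\alpha_x=h_{xp}-\varepsilon$ count the vertices of $O$ adjacent to
$x$ and $p$ but not to $y$, and let $\alpha_y=h_{yp}-\varepsilon$. Define $\beta_x,\beta_y$ in the
same way with $q$ in place of $p$.

Consider the three subsets of $N(x)\cap O$ counted by $m$, $h_{xq}$ and $\alpha_x$. The first and
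third are disjoint. If $m=0$, the second and third share at most one vertex, as otherwise
contracting $uv$ gives a $K_{3,3}$. If $m\ge1$, the first and second share at most one vertex, and
the second and third are disjoint: a vertex in both would join $p$ to $q$, a different vertex joins
$x$ to $y$, and contracting $uv$ would give a subdivided $K_5$. As $|N(x)\cap O|\le D-4$, in both
cases $m+h_{xq}+\alpha_x\le D-3$. By \eqref{eq:pairlists} and symmetry,
\begin{equation}\label{eq:side}
  |L(vx)|\ge3+\alpha_x,\quad |L(vy)|\ge3+\alpha_y,\quad |L(ux)|\ge3+\beta_x,\quad
  |L(uy)|\ge3+\beta_y .
\end{equation}
The first bound improves by one if some vertex of $N(x)\cap O$ lies in none of the three subsets.

If $\alpha_x=0$, then $|L(ux)|\ge D-m-1\ge4$. So one of $L(ux),L(vx)$ always has at least four
colors, and so does one of $L(uy),L(vy)$. The sorted sizes of the side lists are thus at least
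$(3,3,4,4)$. If $L(up)$ and $L(vq)$ both have at least five colors, we color the side edges and
then $up,vq,uv$. So we may assume that $|L(up)|\le4$.

\emph{The side lists contain at least five colors in all.} Suppose not. Then
$\alpha_x,\alpha_y\le1$ by \eqref{eq:side}, while \eqref{eq:pairlists} gives
\begin{equation}\label{eq:alpha}
  \alpha_x+\alpha_y+2\varepsilon\ge D-3\ge3 .
\end{equation}
So $\varepsilon=1$, and we may assume $\alpha_x=1$. Let $w$ and $t$ be the vertices counted by
$\varepsilon$ and $\alpha_x$.

Suppose $\alpha_y=1$, so that $D\le7$ by \eqref{eq:alpha}. The wheel with center $p$ and rim $xuyw$
has four triangular regions, and its fifth region contains $v$ and $q$. By Lemma~\ref{lem:3conn}
the region $xpu$ contains no vertex. So $t$ lies in the region $\Sigma$ bounded by $xpw$, where no
vertex is adjacent to $y$ or $q$. A second neighbor of $x$ in $\Sigma$ would lie in none of the
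three subsets and give $|L(vx)|\ge5$, so there is none. If $t$ were also the only neighbor of $p$
in $\Sigma$, then $3$-connectivity would leave no other vertex in $\Sigma$, and $d(t)\le3$. Hence
$p$ has two neighbors in $\Sigma$. By symmetry it has two more in the region $ypw$. Together with
$u,x,y,w$ this gives $d(p)\ge8>D$, a contradiction.

So $\alpha_y=0$. Then $D=6$, $m=1$ and $N(x)=\{u,v,p,q,w,t\}$. As shown above, $t$ is not adjacent
to $q$. Since $|L(vx)|\le4$, \eqref{eq:pairlists} gives $h_{xq}\ge1$, so $qw\in E(G)$. The colored
edges seeing $vx$ are therefore
\[
  xp,\ xq,\ xw,\ xt,\ yp,\ yq,\ yw,\ qw .
\]
Each of them meets $pw$ or is opposite it on one of the cycles $pwqx$, $pwxt$, $pwqy$. Thus
$\varphi(pw)\in L(vx)$. But $pw$ is a partner of $uy$, so $\varphi(pw)\notin L(uy)$, and
$|L(uy)|\ge4$ by \eqref{eq:pairlists}. These two lists contain at least five colors, a
contradiction.

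\emph{The extension.} Give $up$ and $vq$ the color $\gamma$ and remove it from the side lists. The
sorted sizes are now at least $(2,2,3,3)$ and the union has at least four colors, so
Lemma~\ref{lem:hall} colors the side edges. Finally color $uv$.
\end{proof}

\section{Innermost short cycles}\label{sec:disk}

A \emph{short disk} is a closed disk bounded by an induced cycle of $G$ of length three or four,
with at least two vertices in its interior. Since the minimum degree is at least four, $G$ has at
least five vertices and, by Euler's formula, a triangular face. The complement of this face is a
short disk.

Fix a short disk $\Omega$ with the fewest vertices in its interior. Let $C$ be its boundary cycle
and $I$ the set of vertices in its interior. The vertices of $I$ and the faces contained in
$\Omega$ are called \emph{interior}. For $v\in I$ let $b(v)$ be the number of neighbors of $v$ on
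$C$.

As $C$ is induced, every cycle with all its vertices in $I\cup V(C)$ lies in $\Omega$. The
\emph{inside} of such a cycle is its open side contained in $\Omega$. If the cycle meets $I$, its
inside has fewer than $|I|$ vertices. Consequently:
\begin{equation}\label{eq:minimal}
  \text{an induced $3$- or $4$-cycle in $\Omega$ that meets $I$ has at most one vertex inside.}
\end{equation}

A \emph{hub} is an interior four-vertex all of whose faces are triangles. The $4$-cycle formed by
their edges opposite the hub is its \emph{rim}. A \emph{tip} of an edge $xy$ of $C$ is an interior
vertex adjacent to $x$ and $y$, and its edges to $x$ and $y$ are \emph{arms}.

\begin{lemma}\label{lem:disk}
The following hold.
\begin{enumerate}
  \item The inside of a triangle that meets $I$ is a face. So two neighbors of $v\in I$ are
        adjacent only if they are consecutive in the rotation at $v$, with a triangular face
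        between them. Each edge of $C$ has at most one tip.
  \item Every $v\in I$ has $b(v)\le2$, with equality only if $v$ is a tip.
  \item Every $4$-cycle $Q$ that meets $I$ is of one of these types:
        \begin{enumerate}[label=\textup{(\alph*)}]
          \item $Q$ bounds an interior face;
          \item $Q$ has a chord inside, which divides its inside into two triangular faces;
          \item $Q$ is the rim of a hub;
          \item $Q=txwy$, where $t$ is the tip of an edge $xy$ of $C$ and $w\notin I$.
        \end{enumerate}
  \item No two hubs are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangle that meets $I$ lies in $\Omega$. A single vertex inside it would have degree at most
three, so \eqref{eq:minimal} shows that its inside is a face. The rest of (i) follows.

Next let $Q$ be a $4$-cycle in $\Omega$ that meets $I$. If $Q$ is induced, then by
\eqref{eq:minimal} it bounds a face or has exactly one vertex inside. That vertex is adjacent to
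all of $Q$ and is a hub. Otherwise a chord forms two triangles with $Q$. If the chord is inside
$Q$, neither triangle is $C$, so both meet $I$ and $Q$ has type (b). If not, one of the triangles
has the fourth vertex of $Q$ inside. By (i) this triangle is $C$, and $Q$ has type (d). So (iii)
holds for cycles in $\Omega$, and among these type (d) occurs only when $|C|=3$.

We prove (ii). If $C$ is a triangle and $b(v)=3$, then (i) gives $I=\{v\}$, which is impossible.
Let $C=x_1x_2x_3x_4$ and suppose that $v$ is adjacent to $x_1$ and $x_3$. Every other interior
vertex is inside $vx_1x_2x_3$ or $vx_1x_4x_3$. So one of these cycles, say the first, is the rim of
a hub $u$. If the second were the rim of a hub $u'$, the cycle $u'x_1x_2x_3$ would have both $u$
and $v$ inside, which types (a)--(c) do not allow. Hence $I=\{u,v\}$. By (i) at $u$, the vertices
$v$ and $x_2$ are nonadjacent. So $N(v)=\{u,x_1,x_3,x_4\}$, contrary to Lemma~\ref{lem:pair}.

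A $4$-cycle that meets $I$ and is not contained in $\Omega$ has an interior vertex opposite a
vertex outside $\Omega$. Its other two vertices lie on $C$, so by (ii) it has type (d). This
completes (iii).

Finally let $u,v$ be adjacent hubs, with rims $vxpy$ and $uxqy$. By (i), $xy$ and $pv$ are not
edges, so $p\ne q$. By Lemma~\ref{lem:pair} the cycle $xpyq$ is not induced, so $pq\in E(G)$. By
(ii) at $u$, one of $x,y$ is interior, say $x$. The triangles $xpu$, $xuv$, $xvq$, $xqp$ are then
faces, so $N(x)=\{p,u,v,q\}$. Now $u,v,x$ form an octahedral cap on $pyq$, contrary to
Lemma~\ref{lem:cap}.
\end{proof}

\begin{lemma}\label{lem:partners}
Let $e=uv$ have an end in $I$. Let each of the two faces at $e$ \emph{contribute} edges as follows.
\begin{enumerate}
  \item A $4$-face contributes its edge opposite $e$. A longer face contributes nothing.
  \item A triangular face $uvw$ contributes, for each of its sides $uw,vw$ that is not an edge of
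        $C$ and whose second face is a triangle, the edge from $w$ to the third vertex of that
        triangle. If $w$ is a hub, the face also contributes the rim edge of $w$ opposite $e$.
\end{enumerate}
If $e$ is not an arm, every partner of $e$ is contributed by one of the two faces. If $e=tx$, where
$t$ is the tip of $xy$, the only other partners are edges $yw$ with
$w\in\bigl(N(x)\cap N(y)\bigr)\setminus I$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:disk}(iii) to a $4$-cycle on which the partner is opposite $e$. In types
(a)--(c), the partner is contributed by the face at $e$ inside the cycle. In type (d), $e$ is one
of the two arms of $t$.
\end{proof}

So a face contributes at most one partner if it is not a triangle. A triangular face contributes at
most two, or at most three when its third vertex is a hub.

The last lemma of this section is the count of \cite[Section~4]{Verma}, extended to a boundary of
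length four.

\begin{lemma}\label{lem:charge}
With the second sum taken over the interior faces,
\[
  \sum_{v\in I}\bigl(d(v)+b(v)-6\bigr)+\sum_f\bigl(2|f|-6\bigr)=2|C|-6 .
\]
\end{lemma}

\begin{proof}
Let $m$ be the number of edges with an end in $I$. The part of $G$ in $\Omega$ is connected, with
$|I|+|C|$ vertices and $m+|C|$ edges, so there are $m-|I|+1$ interior faces. Moreover
$\sum_{v\in I}(d(v)+b(v))=2m$ and $\sum_f|f|=2m+|C|$. The left side is therefore
$2m-6|I|+2(2m+|C|)-6(m-|I|+1)=2|C|-6$.
\end{proof}

\section{Vertices of degree four}\label{sec:four}

In this section and the next, partners are counted with Lemma~\ref{lem:partners}.

\begin{lemma}\label{lem:hub}
Every hub is a tip.
\end{lemma}

\begin{proof}
Let $v$ be a hub with $b(v)\le1$. Write its rim as $u_0u_1u_2u_3$, with $u_3,u_0,u_1\in I$, and put
$r_i=u_iu_{i+1}$ (indices modulo four). No $u_i$ is a hub, no spoke at $v$ is an arm, and the rim
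has no chord. If the second face at $r_i$ is a triangle, call its third vertex $w_i$.

The edges of $G-v$ that see $vu_i$ are the $d(u_i)-1$ edges at $u_i$, the two rim edges not at
$u_i$, and at most two further edges, $u_{i+1}w_i$ and $u_{i-1}w_{i-1}$. So in any $B$-coloring of
$G-v$,
\begin{equation}\label{eq:hub}
  |L(vu_i)|\ge2D-3-d(u_i)\ge3 .
\end{equation}
By Lemma~\ref{lem:hall}, \emph{in every $B$-coloring of $G-v$ the four lists are the same set of
three colors}. In particular $D=6$, every $u_i$ has degree six, and every $w_i$ exists.

Fix a $B$-coloring $\varphi$ of $G-v$. The nine colored edges seeing any one spoke have distinct
colors. Let $S$ be the common list, $R$ the set of the four rim colors, and $T$ the set of the
other five colors. Call an edge of $G-v$ \emph{outer} if it has exactly one end on the rim, and
\emph{remote} if it has none. An outer edge sees a spoke, so its color lies in $T$.

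We shall recolor one outer edge $e$ at $u_0$, and at most one rim edge, with colors of $S\cup R$,
obtaining another $B$-coloring of $G-v$. In that coloring the color $\varphi(e)\in T$ appears on no
edge seeing $vu_0$. It still appears on an edge seeing $vu_2$, because $e$ does not see $vu_2$. So
the two lists differ, which is a contradiction.

The rotation at $u_0$ is $v,u_1,w_0,z,w_3,u_3$ for some vertex $z$, and none of $w_0,z,w_3$ is on
the rim. Suppose that $w_0\in I$ and that $z$ is not a hub. Then $u_0w_0$ is not an arm. Its face
$u_0w_0u_1$ contributes $u_1v$ and at most one further edge at $u_1$, which is outer because
$d(u_1)=6$. Its other face contributes at most two edges, all with the end $z$. At most $d(w_0)-2$
edges at $w_0$ are remote. Hence
\begin{equation}\label{eq:remote}
  u_0w_0\text{ sees at most $d(w_0)$ remote edges, and no rim edge other than $r_0,r_3$.}
\end{equation}
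The same holds with $w_3$ in place of $w_0$.

\emph{One of $w_0,w_3$ is a hub.} Say $w_0$ is. Then $z$ is adjacent to $w_0$ and is not a hub. By
\eqref{eq:remote}, the edge $e=u_0w_0$ sees at most six edges that are remote or on the rim. As
$|S\cup R|=7$, we can recolor $e$ from $S\cup R$.

\emph{Neither $w_0$ nor $w_3$ is a hub.} The edge $r_0$ is not an arm. Its face at $v$ contributes
only spokes and a rim edge, and its face at $w_0$ contributes at most two edges. So $r_0$ sees at
most two remote edges and can be recolored with a color of $S$. The same is true of $r_3$.

We now find an outer edge $e$ at $u_0$ that sees at most six remote edges and no rim edge other
than $r_0,r_3$. By Lemma~\ref{lem:disk}(i) and (ii) at $u_0$, the vertices $w_0,w_3$ are not both
on $C$. So if $z$ is not a hub, \eqref{eq:remote} provides $e$. If $z$ is a hub, take $e=u_0z$. Its
face $u_0zw_0$ contributes the outer edge $w_0u_1$ and at most one further edge at $w_0$, and its
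face $u_0zw_3$ is symmetric. With the three other edges at $z$, it sees at most five remote edges.
None of its partners is a rim edge of $v$.

Choose $\alpha\in S\cup R$ that appears on no remote edge seeing $e$. If $r_0$ or $r_3$ has color
$\alpha$, recolor that edge from $S$. Then give $e$ the color $\alpha$.
\end{proof}

\begin{lemma}\label{lem:hubtip}
A hub has exactly two interior neighbors. Each of them has a neighbor on $C$ and has degree at
least six.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hub}, a hub $v$ is the tip of an edge $xy$ of $C$. Write its rim as $xyqp$. Then
$p,q$ are interior, are adjacent to $x,y$ respectively, and are not hubs. Suppose $d(p)\le5$, and
color $G-v$. The edges $vp,vq$ are not arms and have at most four partners each. So $|L(vp)|\ge4$
and $|L(vq)|\ge3$, as in \eqref{eq:hub}.

The partners of the arm $vx$ are $yq$, $pq$, the edge $ps$ if the second face at $xp$ is a triangle
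$xps$, and the edges $yw$ with $w\in(N(x)\cap N(y))\setminus I$. The vertex $s$ and the vertices
$w$ all lie in $N(x)\setminus\{v,y,p\}$. So $vx$ sees at most
\[
  (d(x)-1)+2+(d(x)-3)\le2D-2
\]
colored edges, or one more if $s$ is one of the vertices $w$. In that exceptional case $s$ lies on
$C$, so $C$ is the triangle $xys$ and $p$ is adjacent to its third vertex $s$.

The same analysis applies to $vy$. If both arms were exceptional, then $q$ would be adjacent to $s$
as well. The triangles $pxv$, $pvq$, $pqs$, $psx$ would be faces, and $p$ would be a hub. So at
most one arm is exceptional. The four lists can then be ordered to have sizes at least $(1,2,3,4)$,
and the coloring extends by Lemma~\ref{lem:hall}.
\end{proof}

\begin{lemma}\label{lem:four}
Let $v$ be an interior four-vertex.
\begin{enumerate}
  \item The vertex $v$ is a tip.
  \item If exactly one face at $v$ is not a triangle, then this face has a vertex on $C$.
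\end{enumerate}
\end{lemma}

\begin{proof}
Color $G-v$. A spoke with at most $j$ partners has a list of size at least $D+1-j\ge7-j$.

(i) Suppose that $v$ is not a tip. By Lemma~\ref{lem:hub} we can write its rotation as
$u_0,u_1,u_2,u_3$ so that the face between $u_3$ and $u_0$ is not a triangle. Then $u_0,u_3$ are
not hubs. If $u_1,u_2$ were both hubs they would be adjacent, so by symmetry we may assume that
$u_2$ is not one. Each spoke has a face that contributes at most one partner. For $vu_0$ and $vu_3$
this is the face between them. For $vu_1$ it is the face toward $u_0$, since the second face at
$vu_0$ is not a triangle; the spoke $vu_2$ is symmetric. The other face contributes at most two
partners for $vu_1,vu_3$ and at most three for $vu_0,vu_2$. The sorted list sizes are at least
$(3,3,4,4)$, so the coloring extends.

(ii) Let $v$ be the tip of $xy$, with rotation $x,y,q,p$. If (ii) fails, the face between $q$ and
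$p$ is the only face at $v$ that is not a triangle. Then $p,q$ are not hubs. Each of $vp,vq$ has at
most three partners, and so at least four colors. For the arm $vx$, the faces $vxy$ and $vxp$
contribute at most one partner each, and there are at most $d(x)-3$ further partners. So $vx$ sees
at most $2D-2$ colored edges, and so does $vy$. The sorted list sizes are at least $(2,2,4,4)$, and
again the coloring extends.
\end{proof}

\section{Vertices of degree five}\label{sec:five}

Here we uncolor the link of the deleted vertex, as is done for $D$-colorings in \cite{HKW,Verma}.

\begin{lemma}\label{lem:five}
An interior five-vertex $v$ with $b(v)=0$ lies on at least two faces that are not triangles.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:disk}(i), the link $J$ of $v$ is a path or a cycle on five vertices.
All neighbors of $v$ are interior, so no spoke and no edge of $J$ is an arm. By
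Lemma~\ref{lem:hubtip} no neighbor of $v$ is a hub. Color $G-v$ and uncolor the edges of $J$.

A spoke $vu$ sees at most $D-1-d_J(u)$ colored edges at $u$. Each of its faces contributes at most
one colored partner, because for a triangular face $vuu'$ the partner arising from the side $vu'$
is an edge of $J$. Thus
\[
  |L(vu)|\ge2D-\bigl(D-1-d_J(u)\bigr)-2\ge5+d_J(u).
\]
An edge $uu'$ of $J$ sees at most $2D-2-d_J(u)-d_J(u')$ colored edges at its ends. Its face $vuu'$
contributes only spokes at $v$, and its other face contributes at most three edges. Thus
\[
  |L(uu')|\ge d_J(u)+d_J(u')-1 .
\]
The uncolored edges are those of the induced subgraph on $N(v)\cup\{v\}$. Lemma~\ref{lem:wheel}
colors them, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and remarks}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each interior vertex $v$ the charge $d(v)+b(v)-6$ and each interior face $f$ the charge
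$2|f|-6$. By Lemma~\ref{lem:charge} the total is $2|C|-6$. Apply two rules.
\begin{enumerate}[label=\textup{(R\arabic*)}]
  \item An interior face that is not a triangle gives $\tfrac12$ to each of its interior vertices.
  \item An interior vertex gives $\tfrac12$ to each adjacent hub.
\end{enumerate}

\emph{Faces.} Triangles end with charge zero. Let $f$ be a longer face with $b_f$ vertices on $C$.
Since $2|f|-6\ge|f|/2$, it keeps at least $b_f/2$. If $b_f>0$, then $f$ has fewer than $b_f$ edges
on $C$, because its boundary is a cycle other than $C$.

\emph{Vertices that give charge.} Let $p\in I$ be adjacent to a hub. By Lemma~\ref{lem:hubtip},
$d(p)\ge6$ and $b(p)\ge1$. Each hub adjacent to $p$ is the tip of an edge of $C$ that has an end in
$N(p)$ and does not have $p$ as its tip. There are at most two such edges, so $p$ gives at most
$1$. It ends with at least $b(p)-1$. This is nonnegative, and it is at least $1$ if $p$ is a tip.

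\emph{Other vertices.} A vertex $v$ that is not a tip has degree at least five by
Lemma~\ref{lem:four}(i). It starts with negative charge only if $d(v)=5$ and $b(v)=0$, and then it
receives at least $1$ by Lemma~\ref{lem:five}. A tip starts with $d(v)-4$. So it ends with at least
$1$ if $d(v)\ge5$. It ends with $1$ if it is a hub, by (R2). Any other tip of degree four ends with
$\tfrac12$ for each of its faces that is not a triangle.

All final charges are therefore nonnegative, and every tip has at least $\tfrac12$. An edge of $C$
either has a tip or lies on an interior face that is not a triangle, and different edges have
different tips. Hence the total charge is at least $|C|/2$. The inequality is strict if some
interior face that is not a triangle meets $C$, or if some tip has more than $\tfrac12$.

But $2|C|-6\le|C|/2$ for $|C|\le4$, so neither of these occurs. Then every edge of $C$ has a tip
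with final charge exactly $\tfrac12$. Such a tip is a four-vertex with exactly one face that is not
a triangle, and this face does not meet $C$. This contradicts Lemma~\ref{lem:four}(ii).
\end{proof}

\emph{Small degrees.} For $\Delta=2$ the largest value of $q_B$ is $4$, attained by $C_4$. For
planar graphs with $\Delta=3$ it is $6$, by \cite{GMRS} and the example $K_{2,3}$. With
Corollary~\ref{cor:exact}, the largest value on planar graphs is thus $2\Delta$ for every
$\Delta\ge2$ except $\Delta=4$ and $\Delta=5$. The bound $2\Delta+4$ of \cite{HKX} is attained only
when $\Delta=4$.

\emph{Lists.} Lemma~\ref{lem:wheel} holds for arbitrary lists, but Lemmas~\ref{lem:3conn},
\ref{lem:codeg}, \ref{lem:deg3a}, \ref{lem:pair} and~\ref{lem:hub} rely on all edges having the
same palette. Our proof therefore does not show that lists of size $\max\{2\Delta,12\}$ suffice.

\end{document}
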